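\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\E}{E}

\newtheorem{Thm}{Theorem}
\newtheorem{Assumption}{Assumption}
\newtheorem{Lem}{Lemma}
\theoremstyle{definition}
\newtheorem{Exa}{Example}
\newtheorem{Rem}{Remark}

\begin{document}

\title[A Short Proof for Subsampling under Long Range Dependence]
{A Short Proof of the Validity of Subsampling under Long Range Dependence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Betken and Wendler proved that subsampling is consistent for arbitrary
statistics of a subordinated Gaussian process with covariances
$k^{-D}L_\gamma(k)$ if the block length is $\mathcal{O}(n^{(1+D)/2-\epsilon})$.
We give a short, self-contained proof of this theorem. The correlation of two
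distant blocks is compared with the correlation of the same blocks at a smaller
distance, where it is bounded by $1$. This replaces the theory of best linear
unbiased estimation used in the original proof. It also shows that no assumption
on the spectral density is needed apart from a positive lower bound.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

\subsection{Long Range Dependence}

A standard model for time series with long memory is $X_n=G(\xi_n)$, where $G$
is a measurable function and $(\xi_n)_{n\in\N}$ is a stationary sequence of
standard Gaussian variables with
\begin{equation}\label{cov}
\gamma(k):=\Cov(\xi_1,\xi_{1+k})=k^{-D}L_\gamma(k),\qquad k\geq1,
\end{equation}
for some $D\in(0,1]$ and a (positive) slowly varying function $L_\gamma$. In this
model even the sample mean can have a non-Gaussian limit, as shown by Dobrushin
and Major \cite{DM} and by Taqqu \cite{Ta}. The limit depends on $D$ and on $G$,
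both of which a statistician will rarely know.

\subsection{Subsampling}

Subsampling, see Politis and Romano \cite{PR}, estimates the distribution of a
statistic $T_n(X_1,\ldots,X_n)$ from the values which the statistic takes on all
blocks of $l$ consecutive observations. The method is consistent if most pairs of
blocks are almost independent. For strongly mixing sequences this is immediate,
but under long range dependence it requires an argument. Hall, Jing and Lahiri
\cite{HJL} treated the sample mean. The following three results apply to general
statistics. All of them use the theorem of Kolmogorov and Rozanov \cite{KR} to
reduce the problem to the correlation of two linear forms $\sum_i a_i\xi_i$ and
$\sum_j b_j\xi_{k+l+j}$, taken from blocks with a gap of length $k$.

Bai, Taqqu and Zhang \cite{BTZ} bound the cross-covariance matrix of the blocks by
its largest entry. Their argument is short, but it needs $l=o(n^D)$, up to a slowly
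varying factor.

Betken and Wendler \cite{BW} reach $l=\mathcal{O}(n^{(1+D)/2-\epsilon})$, which
includes $l=\lfloor\sqrt n\rfloor$ for every $D$. They approximate the correlation
by $\gamma(k)\sum_ia_i\sum_jb_j$. The main step is then the bound
$|\sum_ia_i|=\mathcal{O}(l^{D/2})$ for linear forms of variance one. It is derived
from two results of Adenstedt \cite{Ad} on the best linear unbiased estimator of
the mean, by comparing the spectral density with that of a FARIMA process.

Bai and Taqqu \cite{BT} allow any $l=o(n)$, by a detailed analysis of FARIMA
processes and a Fourier analytic extension. They require that the spectral density
is a FARIMA density times a bounded, sufficiently regular factor, so their result
does not contain the theorem of \cite{BW}.

In this paper we prove the theorem of Betken and Wendler without estimating
$\sum_ia_i$ at all. The correlation divided by $\gamma(k)$ hardly depends on the gap
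$k$. We may therefore evaluate this quotient at a smaller gap $m$, where it is at
most $1/\gamma(m)$, because \emph{a correlation is at most one}. Up to a small
error, the correlation at the gap $k$ is thus bounded by $\gamma(k)/\gamma(m)$, and
this is small if $k$ is much larger than $m$.

To our knowledge, this comparison of two gaps is new. The other ingredients are
not: the reduction to a variance bound goes back to \cite{PR}, and the use of
Parseval's identity and of the near constancy of $\gamma$ across a block is taken
from \cite{BW}. We prove all of these steps, as well as the inequality of
Kolmogorov and Rozanov. Section \ref{sec:main} contains the theorem and examples,
and Section \ref{sec:proof} contains the proof.

\section{Main Results}\label{sec:main}

\subsection{Statement of the Theorem}

Let $T_n=T_n(X_1,\ldots,X_n)$ be real-valued statistics with distribution
functions $F_{T_n}$. For a block length $l=l_n$ and $N:=n-l+1$, the subsampling
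estimator is
\begin{equation*}
\hat F_{l,n}(t):=\frac1N\sum_{i=1}^N1_{\{T_l(X_i,\ldots,X_{i+l-1})\leq t\}},
\qquad t\in\R.
\end{equation*}
Only one property of the statistics is used.

\begin{Assumption}\label{A1}
$T_n$ converges in distribution to a random variable $T$, whose distribution
function we denote by $F_T$.
\end{Assumption}

The next assumption concerns the data. In it, $(l_k)_{k\in\N}$ is the sequence of
block lengths, and a spectral density is normalized by
$\gamma(k)=\int_{-\pi}^\pi e^{ikx}f(x)\,dx$.

\begin{Assumption}\label{A2}
$X_n=G(\xi_n)$, where $G$ is measurable and $(\xi_n)_{n\in\N}$ is a stationary
standard Gaussian sequence satisfying \eqref{cov} with $D\in(0,1]$. Moreover:
\begin{enumerate}
\item There is a constant $K$ such that
\begin{equation*}
|L_\gamma(k+h)-L_\gamma(k)|\leq K\frac{l'}{k}L_\gamma(k)
\end{equation*}
for all integers $k,l',h$ with $l_k\leq l'\leq k$ and $1\leq h\leq 2l'-1$.
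\item The sequence has a spectral density $f$ with $c:=2\pi\inf f>0$.
\end{enumerate}
\end{Assumption}

Both parts follow from Assumption 2 of \cite{BW}. There, part 1 is required with
the smaller factor $\min\{L_\gamma(k),1\}$ on the right-hand side. In place of
part 2, it is required that $f(x)=|x|^{D-1}L_f(x)$, where $L_f$ is slowly varying,
has a limit in $(0,\infty]$ at the origin and is bounded away from zero. This
gives $f\geq\pi^{D-1}\inf L_f>0$. The condition on the block length is the same
as in \cite{BW}.

\begin{Assumption}\label{A3}
The integer sequence $(l_n)_{n\in\N}$ is non-decreasing, tends to infinity and
satisfies $l_n=\mathcal{O}(n^{(1+D)/2-\epsilon})$ for some $\epsilon>0$.
\end{Assumption}

The following theorem therefore contains Theorem 1 of \cite{BW}.

\begin{Thm}\label{main}
Let Assumptions \ref{A1}, \ref{A2} and \ref{A3} hold. Then, as $n\to\infty$,
\begin{equation*}
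F_{T_n}(t)-\hat F_{l,n}(t)\longrightarrow0\quad\text{in probability}
\end{equation*}
whenever $F_T$ is continuous at $t$. If $F_T$ is continuous everywhere, then
\begin{equation*}
\sup_{t\in\R}\big|F_{T_n}(t)-\hat F_{l,n}(t)\big|\longrightarrow0
\quad\text{in probability}.
\end{equation*}
\end{Thm}

The proof also gives the rate $\Var\hat F_{l,n}(t)\leq n^{-D\epsilon+o(1)}$,
uniformly in $t$, $G$ and the statistics. Remark \ref{rem} at the end of the paper
shows how to remove the $\epsilon$ from Assumption \ref{A3}.

\subsection{Examples for the Assumptions}

Fractional Gaussian noise with Hurst parameter in $(1/2,1)$ and Gaussian
FARIMA$(0,d,0)$ processes with $d\in(0,1/2)$ satisfy the conditions of \cite{BW},
see Examples 2 and 3 there. Hence they satisfy Assumption \ref{A2}. The following
process is covered by Theorem \ref{main}, but not by \cite{BW}.

\begin{Exa}
Let $D\in(0,1)$ and $\gamma(k)=(1+k)^{-D}/\log(e+k)$ for $k\geq0$. This sequence is
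strictly convex and decreases to zero. Summation by parts gives
$\gamma(k)=\sum_{j\geq1}w_j(1-k/j)_+$ with
$w_j=j(\gamma(j-1)-2\gamma(j)+\gamma(j+1))>0$. So $\gamma$ has a spectral density
which is a mixture of Fej\'er kernels. The first kernel is constant, so that
$2\pi f\geq w_1>0$. Part 1 of Assumption \ref{A2} holds because
$|(\log L_\gamma)'(x)|\leq2/x$ for $x\geq1$. On the other hand,
$\Var(\xi_1+\cdots+\xi_n)=o(n^{2-D})$, which rules out a lower bound for $f$ of the
order $|x|^{D-1}$.
\end{Exa}

\section{Proofs}\label{sec:proof}

\subsection{Auxiliary Results}

The first lemma is classical, see \cite[Theorem 1]{KR} or
\cite[Theorem 10.11]{Ja}. We recall the usual argument.

\begin{Lem}\label{LemKR}
Let $U,V$ be jointly Gaussian, centered random vectors in $\R^l$, each with a
non-singular covariance matrix. Let $\rho$ be the largest correlation between a
linear form in $U$ and a linear form in $V$. Then, for all bounded measurable
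functions $g$ and $h$,
\begin{equation*}
|\Cov(g(U),h(V))|\leq\rho\sqrt{\Var g(U)\Var h(V)}.
\end{equation*}
\end{Lem}

\begin{proof}
Standardize $U$ and $V$ and apply the singular value decomposition to their
cross-covariance matrix. We may then assume that the pairs $(U_i,V_i)$ are
independent, with standard normal marginals and correlations $\rho_i\in[0,\rho]$.
The orthonormal Hermite polynomials $H_\alpha$, $\alpha\in\N_0^l$, satisfy
$\E[H_\alpha(U)H_\beta(V)]=1_{\{\alpha=\beta\}}\prod_i\rho_i^{\alpha_i}$.
Expanding $g$ and $h$ in this basis, we get
$\Cov(g(U),h(V))=\sum_{\alpha\neq0}g_\alpha h_\alpha\prod_i\rho_i^{\alpha_i}$.
Each product is at most $\rho$, and the Cauchy--Schwarz inequality finishes the
proof.
\end{proof}

Let $\rho(k,l)$ be the largest correlation between a linear form in
$(\xi_1,\ldots,\xi_l)$ and a linear form in $(\xi_{k+l+1},\ldots,\xi_{k+2l})$. The
second lemma is the comparison of two gaps.

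\begin{Lem}\label{LemGap}
Let Assumption \ref{A2} hold, let $(l_n)_{n\in\N}$ be non-decreasing and put
$C:=2(K+2)/c$. Then, for all integers with $l_k\leq l\leq m\leq k$,
\begin{equation*}
\rho(k,l)\leq\gamma(k)\Big(\frac{1}{\gamma(m)}+C\,\frac{l^2}{m}\Big).
\end{equation*}
\end{Lem}

\begin{proof}
By Parseval's identity and the Cauchy--Schwarz inequality, every $a\in\R^l$
satisfies
\begin{equation}\label{parseval}
\Var\Big(\sum_{j=1}^la_j\xi_j\Big)
=\int_{-\pi}^\pi\Big|\sum_{j=1}^la_je^{ijx}\Big|^2f(x)\,dx
\geq c\sum_{j=1}^la_j^2\geq\frac cl\Big(\sum_{j=1}^l|a_j|\Big)^2.
\end{equation}
For $s\in\{m,k\}$ and $1\leq h\leq2l-1$ we have
\begin{equation}\label{flat}
\Big|\frac{\gamma(s+h)}{\gamma(s)}-1\Big|
=\Big|\Big(1+\frac hs\Big)^{-D}\,\frac{L_\gamma(s+h)}{L_\gamma(s)}-1\Big|
\leq\frac hs+K\frac ls\leq(K+2)\frac lm.
\end{equation}
Here we used $1-h/s\leq(1+h/s)^{-D}\leq1$ and part 1 of Assumption \ref{A2}, which
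applies because $l_s\leq l_k\leq l\leq s$.

Now let $\sum_ia_i\xi_i$ and $\sum_jb_j\xi_j$ have variance one. By stationarity,
\begin{equation*}
r(s):=\Cov\Big(\sum_{i=1}^la_i\xi_i,\sum_{j=1}^lb_j\xi_{s+l+j}\Big)
=\sum_{i,j=1}^la_ib_j\,\gamma(s+l+j-i)
\end{equation*}
is a correlation for every $s$. Applying \eqref{flat} with $h=l+j-i$ at both gaps,
and then \eqref{parseval}, we obtain
\begin{equation*}
\Big|\frac{r(k)}{\gamma(k)}-\frac{r(m)}{\gamma(m)}\Big|
\leq2(K+2)\frac lm\sum_{i=1}^l|a_i|\sum_{j=1}^l|b_j|\leq C\,\frac{l^2}{m}.
\end{equation*}
Since $r(m)\leq1$, the lemma follows.
\end{proof}

\subsection{Proof of the Main Result}

Let $t$ be a continuity point of $F_T$. By Assumption \ref{A1}, both $F_{T_n}(t)$
and $\E\hat F_{l,n}(t)=F_{T_l}(t)$ tend to $F_T(t)$. So the first assertion follows
from Chebyshev's inequality once we show that $\Var\hat F_{l,n}(t)\to0$.

Let $n$ be so large that $l=l_n\leq n/2$, and let $l\leq m\leq n$. The indicators
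$I_i:=1_{\{T_l(X_i,\ldots,X_{i+l-1})\leq t\}}$ form a stationary sequence, and
$|\Cov(I_1,I_{1+j})|\leq1/4$ for all $j$. We use this bound for the $m+l\leq2m$ lags
$j<m+l$. For the other lags $j=k+l$, Lemma \ref{LemKR} improves it to
$\rho(k,l)/4$, the blocks being non-singular by \eqref{parseval}. As
$l_k\leq l_n=l$ for $k\leq n$, Lemma \ref{LemGap} applies and gives
\begin{equation}\label{var}
\Var\hat F_{l,n}(t)\leq\frac2N\sum_{j=0}^{N-1}|\Cov(I_1,I_{1+j})|
\leq\frac{2m}{n}+\Big(\frac1{\gamma(m)}+C\,\frac{l^2}{m}\Big)\,
\frac1n\sum_{k=m}^n\gamma(k).
\end{equation}

Choose $m:=\max\{l,\lceil n^{1-\epsilon}\rceil\}$. Assumption \ref{A3} implies that
$\epsilon<1$ and that $m$ is of the exact order $n^{1-\epsilon}$. A slowly varying
function satisfies $L_\gamma(k)=k^{o(1)}$, see \cite[Proposition 1.3.6]{BGT}.
Together with $k^{-D}\leq n^{1-D}/k$ for $k\leq n$, this yields
\begin{equation*}
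\frac1{\gamma(m)}=n^{D-D\epsilon+o(1)},\qquad
\frac{l^2}{m}=\mathcal{O}(n^{D-\epsilon}),\qquad
\frac1n\sum_{k=m}^n\gamma(k)\leq n^{-D+o(1)}.
\end{equation*}
As $D\leq1$, the right-hand side of \eqref{var} is at most $n^{-D\epsilon+o(1)}$,
which tends to zero.

Finally, let $F_T$ be continuous. Given $M\geq2$, choose $t_1,\ldots,t_{M-1}$ with
$F_T(t_j)=j/M$. By monotonicity, every distribution function $F$ satisfies
\begin{equation*}
\sup_{t\in\R}|F(t)-F_T(t)|\leq\frac1M+\max_{j}|F(t_j)-F_T(t_j)|.
\end{equation*}
For $F=\hat F_{l,n}$ and for $F=F_{T_n}$, the maximum tends to zero in probability.
Since $M$ is arbitrary, the second assertion follows. \qed

\begin{Rem}\label{rem}
The growth condition in Assumption \ref{A3} can be relaxed to $l_n=o(n)$ and
$l_n^2\gamma(n)=o(n)$. To see this, take $m=\lceil\delta n\rceil$ in \eqref{var},
with $\delta\in(0,1)$ fixed. By the uniform convergence theorem
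\cite[Theorem 1.2.1]{BGT}, $L_\gamma(k)/L_\gamma(n)\to1$ uniformly in
$m\leq k\leq n$. Hence $\gamma(n)/\gamma(m)\to\delta^D$ and
$\frac1n\sum_{k=m}^n\gamma(k)\leq(1+o(1))\gamma(n)\log(1/\delta)$. It follows that
\begin{equation*}
\limsup_{n\to\infty}\Var\hat F_{l,n}(t)\leq2\delta+\delta^D\log(1/\delta),
\end{equation*}
and we let $\delta\to0$.
\end{Rem}

\end{document}
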